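\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Hawking Radiation with Backscattering and Interactions:\\ Bounds from Covariant Anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant gauge and gravitational anomalies give the Hawking fluxes of a charged black hole when backscattering is ignored. We find what they imply when arbitrary backscattering and interactions are kept. If the two dimensional theory is conformal at large distances, the anomaly coefficients confine the charge and energy fluxes to an explicit convex region. In particular, a net outgoing gravitational anomaly forces a positive luminosity. Free fermions with a driven barrier of zero mean power reach every interior point of the region. Assuming extensivity of the thermal free energy, we extend the bound to any relativistic theory, massive or not, in terms of its flat space pressure.
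\end{abstract}
\maketitle

{\it Introduction:-}\\
A black hole radiates at a temperature set by its surface gravity \cite{Hawking}. What reaches a distant observer also depends on the exterior, which sends part of the radiation back. For free fields this is described by greybody factors. An interacting exterior can also move energy and charge between modes, and the flux is then rarely computable.

Anomalies are a natural tool here, since interactions do not change them. Christensen and Fulling \cite{CF} obtained the two dimensional flux from the trace anomaly. Robinson and Wilczek \cite{RW} used the gravitational anomaly, and the gauge anomaly was added in \cite{IUW}. Banerjee and Kulkarni \cite{BK} showed that the covariant anomalies, with a covariant boundary condition, suffice for both fluxes. They also noted that greybody factors are left out. The method has since been extended to the whole thermal spectrum \cite{IMU,BC} and to chiral currents in higher dimensions \cite{SK,Frolov}. These extensions do not control the backscattered energy flux.

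The closest results on that question come from transport theory. The energy transmitted by a scale invariant interface between conformal theories is bounded by the smaller central charge \cite{MPR}, and there are related bounds for charge \cite{FKOT}. For noninteracting particles there are the bounds of Pendry \cite{Pendry} and Whitney \cite{Whitney}. None of these covers an interacting barrier with scales of its own placed between interacting theories.

In this paper we treat such a barrier. The anomalies fix the work needed to reshape a beam of radiation, and no work can be extracted from the Hartle-Hawking state. Together these facts give the bound (\ref{main}) and its generalisation (\ref{general}). The fluxes of \cite{BK} are the case in which the allowed region is a single point.\\

{\it General discussion on covariant anomalies and backscattering:-}\\
We take $ds^2=f\,dt^2-dr^2/f$ and $A_t=-Q/r$, with $f\to1$ at infinity, and put $T=f'(r_+)/4\pi>0$ and $\mu=Q/r_+$. Consider an outgoing chiral sector with gravitational and gauge anomaly coefficients $c$ and $k$. It may be interacting. A complex fermion of charge $e$ has $c=1$, $k=e^2$. The static covariant Ward identities are \cite{BK}
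\begin{equation}
\partial_r\tilde J^r=\frac{k}{2\pi}\partial_rA_t,\qquad
\partial_r\tilde T^r_t=\tilde J^r\partial_rA_t+c\,\partial_r\tilde N ,
\end{equation}
with $\tilde N=(ff''-\frac12f'^2)/96\pi$. Their solution is
\begin{equation}
\tilde J^r=j+\frac{kA_t}{2\pi},\qquad
\tilde T^r_t=h+jA_t+\frac{kA_t^2}{4\pi}+c\tilde N .
\end{equation}
The constants $j$ and $h$ are the conserved charge and energy fluxes. If $\tilde J^r$ and $\tilde T^r_t$ vanish at $r_+$, they take the values
\begin{equation}
\bar J=\frac{k\mu}{2\pi},\qquad
\bar E(T,\mu)=\frac{\pi cT^2}{12}+\frac{k\mu^2}{4\pi}. \label{BKflux}
\end{equation}
This is the result of \cite{BK}. Ingoing sectors are treated alike, with fluxes counted along their direction of motion. When $k=0$ we have $j=0$, and terms containing $j$ are dropped.

In general $j$ and $h$ are operators depending on one null coordinate $s$. The anomalies fix their response to a reparametrisation $F(s)$ and a gauge transformation $\chi(s)$ \cite{IMU}:
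\begin{align}
j&\to F'j(F)+\frac{k}{2\pi}\chi',\nonumber\\
h&\to F'^2h(F)+\chi'F'j(F)+\frac{k}{4\pi}\chi'^2-\frac{c}{24\pi}\{F,s\}. \label{law}
\end{align}
Here $\{F,s\}=(F''/F')'-\frac12(F''/F')^2$. The choice $F=e^{2\pi Ts}$, $\chi=\mu s$ turns the vacuum into the Gibbs state with fluxes (\ref{BKflux}). If $F-s$ and $\chi$ are smooth with compact support and $F'>0$, then (\ref{law}) is $O\to V^\dagger OV$ for a neutral unitary $V$ generated by $h$ and $j$.

As in \cite{RW,IUW,BK}, the theory is conformal near the horizon, where masses and relevant couplings are redshifted away. Sector 1 leaves the horizon and sector 4 enters it. The region $r_+<r<R$, which we call the barrier, may contain any charge conserving interactions. For now the theory in the far zone $r>R$ is also conformal. There sector 2 comes in from infinity and sector 3 goes out. Anomaly matching gives $c_1+c_2=c_3+c_4$, and likewise for $k$, so
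\begin{equation}
\bar E_1+\bar E_2=\bar E_3+\bar E_4. \label{match}
\end{equation}
We label null rays by the time $s$ at which they cross $r=R$; for sector 4, $s$ is the same advanced time as for sector 2. Our assumptions are the following.

(i) The Hartle-Hawking state $\sigma$ exists. It is a Gibbs (KMS) state at $(T,\mu)$ for the Hamiltonian $H$ of the whole exterior, and each sector is in its Gibbs state. Such a state is passive \cite{PW}: every neutral local unitary obeys
\begin{equation}
\langle V^\dagger HV-H\rangle_\sigma\ge0. \label{passive}
\end{equation}

(ii) The barrier is causal. Sectors 3 and 4 commute with each other, and their fields at time $s$ commute with those of sector 2 at later times.

(iii) When the incoming bath is switched off for a long time $L$, mean fluxes exist. That is, for $a=3,4$ and smooth $\varphi$ on $[0,1]$,
\begin{equation}
\frac1L\int_0^L\varphi(s/L)\langle h_a(s)\rangle\,ds\to E_a\int_0^1\varphi ,
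\end{equation}
and similarly $\langle j_a\rangle$ defines $J_a$. Nothing accumulates in the barrier, so the Hawking fluxes $E=E_3$, $J=J_3$ satisfy
\begin{equation}
E+E_4=\bar E_1,\qquad J+J_4=\bar J_1. \label{balance}
\end{equation}
These are the fluxes of the Unruh state: regular at the horizon, with nothing sent in from infinity.

The barrier may also contain a driven apparatus of zero mean power. By this we mean a neutral unitary operation, acting between times $0$ and $L$, whose work is $o(L)$.\\

{\it Covariant anomalies and work:-}\\
Since $H$ translates $s$, the work operator of a transformation (\ref{law}) is $V^\dagger HV-H=\int(V^\dagger hV-h)\,ds$. In the state $\sigma$ its mean is
\begin{align}
\int ds\Big[&\frac{\pi cT^2}{12}(F'-1)^2+\frac{k}{4\pi}\big(\mu(F'-1)+\chi'\big)^2\nonumber\\
&+\frac{c}{48\pi}\Big(\frac{F''}{F'}\Big)^2\Big], \label{cost}
\end{align}
where we used $\int(F'-1)=\int\chi'=0$. The integrand is quadratic in the deformation. Hence any given offset in $F-s$ or $\chi$ can be removed, in a region where the state is $\sigma$, by a ramp of length $\ell$ that costs $O(1/\ell)$.

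We first use this to switch off the bath. On sector 2 take $F=s$, $\chi=0$ for $s\le0$, and
\begin{equation}
F'=\frac{1}{2\pi Ts},\qquad \chi'=-\mu F'\qquad(s_0\le s\le L),
\end{equation}
with a fixed smooth interpolation on $[0,s_0]$. On $[s_0,L]$ the function $e^{2\pi TF}$ is linear in $s$ and $\mu F+\chi$ is constant. So sector 2 is exactly in its vacuum there. By (\ref{cost}) this interval costs $\bar E_2L+O(\ln L)$.

After $s=L$ we bring $\ln F'$ and $\chi'$ back to zero over a time $\ln L$, at a cost $O(\ln L)$, and then remove the offsets by a long ramp. By (ii) these last steps do not affect the output before time $L$. Including any apparatus, the work done so far is
\begin{equation}
W_L=\bar E_2L+o(L). \label{WL}
\end{equation}

Next we need the work in an arbitrary state. Choose smooth profiles $\theta(y)>0$ and $\nu(y)$, equal to $T$ and $\mu$ outside a bounded interval, with
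\begin{equation}
\int(\theta-T)\,dy=\int(\nu-\mu)\,dy=0. \label{constraint}
\end{equation}
With $y=F(s)$, set $F'=T/\theta$ and $\chi'=\mu-T\nu/\theta$. Conditions (\ref{constraint}) make $F-s$ and $\chi$ compactly supported. Changing variables from $s$ to $y$ in (\ref{law}) gives
\begin{align}
V^\dagger HV-H=\int dy\Big[&\Big(\frac T\theta-1\Big)h+\Big(\mu-\frac{T\nu}\theta\Big)j\nonumber\\
&+\frac{k(\mu\theta-T\nu)^2}{4\pi T\theta}+\frac{cT\theta'^2}{48\pi\theta^3}\Big].
\end{align}
Now add to the integrand
$(\pi cT/12-k\mu^2/4\pi T)(\theta-T)+k\mu(\nu-\mu)/2\pi$,
whose integral vanishes by (\ref{constraint}). The result is
\begin{align}
V^\dagger HV-H&=T\!\int\! dy\Big[\Phi(\theta,\nu)-\Phi(T,\mu)+\frac{c\,\theta'^2}{48\pi\theta^3}\Big],\label{work}\\
\Phi(\theta,\nu)&=\frac{h-\nu j+\bar E(\theta,\nu)}{\theta}.\nonumber
\end{align}
In the state $\sigma$,
\begin{equation}
\langle\Phi(\theta,\nu)-\Phi(T,\mu)\rangle=\frac{\pi c(\theta-T)^2}{12\theta}+\frac{k(\nu-\mu)^2}{4\pi\theta}, \label{quad}
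\end{equation}
which is again quadratic. Using conformal maps to generate temperature profiles follows \cite{GLM}, and using them to bound energy follows \cite{Flanagan,FH}.\\

{\it Bounds on the charge and energy flux:-}\\
Switch off the bath as above, and then apply (\ref{work}) to sectors 3 and 4. On $(0,L)$ let the profiles $\theta_a,\nu_a$ be arbitrary, and let them equal $T,\mu$ for $s\ge L$. We satisfy (\ref{constraint}) by a long ramp at $s<0$. By (ii) the output is still in the state $\sigma$ there, so by (\ref{quad}) the cost of this ramp can be made arbitrarily small.

The whole sequence is one neutral unitary acting on $\sigma$, and the works of its steps add. Passivity (\ref{passive}) therefore gives
\begin{align}
\sum_{a=3,4}\int_0^L\!ds\Big[&\langle\Phi_a(\theta_a,\nu_a)-\Phi_a(T,\mu)\rangle\nonumber\\
&+\frac{c_a\theta_a'^2}{48\pi\theta_a^3}\Big]\ge-\frac{W_L}{T}. \label{finite}
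\end{align}
This holds for every $L$ and does not use (iii).

Now take profiles that depend on $s/L$, divide by $L$, and let $L\to\infty$. The gradient term drops out, and $h_a,j_a$ are replaced by $E_a,J_a$. From here on $\Phi_a$ denotes the function with this replacement. Letting the profiles tend to constants on $(0,L)$ gives
\begin{equation}
\sum_{a=3,4}\Phi_a(\theta_a,\nu_a)\ge\sum_{a=3,4}\Phi_a(T,\mu)-\frac{\bar E_2}{T}=\frac{\pi c_1T}{6}. \label{rates}
\end{equation}
The equality follows from (\ref{match}), (\ref{balance}) and $2\bar E_1-\mu\bar J_1=\pi c_1T^2/6$.

The left side must be bounded below, which requires $E_a\ge\pi J_a^2/k_a$. The infimum of $\Phi_a$ over $\theta_a,\nu_a$ is then
\begin{equation}
S_a(E_a,J_a)=\Big[\frac{\pi c_a}{3}\Big(E_a-\frac{\pi J_a^2}{k_a}\Big)\Big]^{1/2}.
\end{equation}
We conclude that, for every barrier,
\begin{equation}
\boxed{\,S_3(E,J)+S_4(\bar E_1-E,\bar J_1-J)\ge\frac{\pi c_1T}{6}\,} \label{main}
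\end{equation}
with both square roots real. Since each $S_a$ is concave, this defines a convex region of the $(J,E)$ plane. It depends only on $T$, $\mu$ and the anomaly coefficients.

To bound the luminosity alone, note that the Cauchy-Schwarz inequality gives $TS_a+\mu J_a\le2(\bar E_aE_a)^{1/2}$. Summing over $a=3,4$ and using (\ref{main}),
\begin{equation}
\sqrt{\bar E_3E}+\sqrt{\bar E_4(\bar E_1-E)}\ge\bar E_1,\qquad0\le E\le\bar E_1 .
\end{equation}
Put $E=\bar E_1\sin^2\alpha$, $\tan^2\alpha_0=\bar E_3/\bar E_4$ and $\tan^2\alpha_1=\bar E_2/\bar E_1$, with all angles in $[0,\pi/2]$. By (\ref{match}) the inequality reads $|\alpha-\alpha_0|\le\alpha_1$. Hence
\begin{align}
&E\ge E_-\ \ \text{if }\bar E_3>\bar E_2,\qquad E\le E_+\ \ \text{if }\bar E_3<\bar E_1,\nonumber\\
&E_\pm=\bar E_1\left(\frac{\sqrt{\bar E_1\bar E_3}\pm\sqrt{\bar E_2\bar E_4}}{\bar E_1+\bar E_2}\right)^2. \label{Epm}
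\end{align}

Three consequences follow. First, for a neutral hole with $c_3>c_2$ we have $E_->0$. No barrier can stop the radiation of such a theory.

Second, if $c_4=0$ there is no ingoing sector, and (\ref{balance}) returns the fluxes of \cite{BK}. If instead $c_2=0$, then $E_-=E_+=\bar E_1-\bar E_4$. The anomaly value is then exact although backscattering is present.

Third, if the far zone is not chiral, so that $\bar E_2=\bar E_3<\bar E_1$, then
\begin{equation}
E\le\frac{4\bar E_1^2}{(\bar E_1+\bar E_3)^2}\,\bar E_3<4\bar E_3. \label{four}
\end{equation}
However many fields exist near the horizon, the luminosity stays below four times the blackbody value of the channels that reach infinity.\\

{\it Generalised bound for a non-conformal far zone:-}\\
We now allow any relativistic theory at $r>R$, with masses and interactions, and neglect the curvature and the potential there. Sectors 2 and 3 no longer exist. Then $E$ and $J$ are the net fluxes through $r=R$, and (\ref{balance}) still holds. Let $P(\theta,\nu)$ be the flat space pressure.

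The equilibrium fluxes are still fixed by the anomalies. In the state $\sigma$ the net flux is conserved and can be read off at the horizon. Since $T$ and $\mu$ can be chosen freely, a Gibbs state carries the energy flux
\begin{equation}
{\cal A}(\theta,\nu)=\bar E_1(\theta,\nu)-\bar E_4(\theta,\nu)
\end{equation}
and the charge flux $(k_1-k_4)\nu/2\pi$, as is well known \cite{JLY}.

Let $x=r-R$. Take a straight spacelike segment $B$ in the far zone, with extent $(\Delta t,\Delta x)$ of order $L$, and let $H_B$, $Q_B$ be the energy and charge crossing it. In this section only, we assume that the free energy is extensive in the following sense.

(iv) In the states considered, the modular Hamiltonian $-\ln\rho_B$ of the Gibbs state on $B$ is
\begin{align}
K_B(\theta,\nu)&=\frac{H_B-\nu Q_B}{\theta}+\ln Z_B+o(L),\nonumber\\
\ln Z_B&=\frac{P\Delta x-{\cal A}\Delta t}{\theta}. \label{modular}
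\end{align}
Moreover, the state $\omega$ obtained from $\sigma$ by putting the vacuum on $B$, with bounded transition regions, has relative entropy $S(\omega\|\sigma)=\ln Z_B(T,\mu)+o(L)$.

The term in $\Delta t$ is the one required for the derivatives of $\ln Z_B$ to reproduce the equilibrium fluxes.

Fix $0<v<1$ and consider the segments $B_-:\,t=vx$ and $B_+:\,t=L-vx$, for $0<x<L/2v$. Then
\begin{equation}
\ln Z_{B_\pm}=\frac{L}{2\theta}\Big(\frac Pv\pm{\cal A}\Big).
\end{equation}
We switch off the bath by putting the vacuum on $B_-$. The two segments and the line $x=0$ bound a triangle, so the conservation laws give $\langle H_{B_+}\rangle=EL+o(L)$ and $\langle Q_{B_+}\rangle=JL+o(L)$.

Apply to sector 4 the same unitary $V_4$ as before. It changes the relative entropy with respect to $\sigma$ by its work divided by $T$, as does any apparatus. It acts at advanced times $s<L$, spacelike to $B_+$, and so leaves the state on $B_+$ unchanged. Monotonicity of relative entropy under restriction to $B_+$ gives
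\begin{align}
&S(\omega\|\sigma)+\frac1T\langle V_4^\dagger HV_4-H\rangle+o(L)\nonumber\\
&\quad\ge S(\omega\|\sigma)_{B_+}\ge\langle K_{B_+}(T,\mu)-K_{B_+}(\theta,\nu)\rangle .
\end{align}
The second step uses positivity of the relative entropy with respect to the Gibbs state at $(\theta,\nu)$. Insert (\ref{work}) and (\ref{modular}), divide by $L$, and take $L\to\infty$ and then $v\to1$. With $\Pi=(P+{\cal A})/2$ we find
\begin{align}
&\frac{E-\nu J+\Pi(\theta,\nu)}{\theta}+\Phi_4(\theta_4,\nu_4)\nonumber\\
&\qquad\ge\frac{E-\mu J+{\cal A}(T,\mu)}{T}+\Phi_4(T,\mu). \label{pre}
\end{align}
By (\ref{balance}) the right side equals $\pi c_1T/6$. Minimising over $\theta_4,\nu_4$, we obtain for all $\theta>0$ and all $\nu$
\begin{equation}
\boxed{\,\frac{E-\nu J+\Pi(\theta,\nu)}{\theta}+S_4\ge\frac{\pi c_1T}{6}\,} \label{general}
\end{equation}
where $S_4=S_4(\bar E_1-E,\bar J_1-J)$. For a conformal far zone $P=\bar E_2+\bar E_3$ and $\Pi=\bar E_3$. Then (\ref{general}) is equivalent to (\ref{main}), which we derived without (iv).

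This bound controls the error made by ignoring backscattering. Put $(\theta,\nu)=(T,\mu)$ and define $\delta=(P-{\cal A})/2$ at these values. Then (\ref{pre}) gives $T[\Phi_4(T,\mu)-S_4]\le\delta$, that is,
\begin{equation}
\Big(\sqrt{E_4-\tfrac{\pi J_4^2}{k_4}}-\sqrt{\tfrac{\pi c_4}{12}}\,T\Big)^2+\frac{\pi}{k_4}(J_4-\bar J_4)^2\le\delta .
\end{equation}
By the triangle inequality the left side is at least $(\sqrt{E_4}-\sqrt{\bar E_4})^2$. With (\ref{balance}) it follows that
\begin{align}
|E-{\cal A}(T,\mu)|&\le2\sqrt{\bar E_4\delta}+\delta,\nonumber\\
\Big|J-\frac{(k_1-k_4)\mu}{2\pi}\Big|&\le\sqrt{\frac{k_4\delta}{\pi}}. \label{error}
\end{align}
Here $2\delta$ is the pressure in excess of that of the outgoing chiral modes needed to carry the anomaly. If all other excitations are heavy, $\delta$ is Boltzmann suppressed. The anomaly formulae then give the true Hawking fluxes to exponential accuracy, however strong the interactions in the barrier.

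We may also omit $V_4$, so that the $\Phi_4$ terms in (\ref{pre}) cancel. The near horizon theory then plays no role. For a neutral hole and ${\cal A}=0$, taking $\nu=0$ gives
\begin{equation}
E\le\inf_{\theta>T}\frac{T\,P(\theta,0)}{2(\theta-T)}. \label{cap}
\end{equation}
For a conformal theory the infimum is at $\theta=2T$ and equals $4\bar E_3$, in agreement with (\ref{four}).\\

{\it Attainment of the bounds:-}\\
Let sector $a$ consist of $N_a\ge1$ complex fermions of unit charge, so that $c_a=k_a=N_a$. Put $N=N_1+N_2$, and join the $N$ incoming lines to the $N$ outgoing ones in any fixed way. Take a point $(J,E)$ at which (\ref{main}) is strict and $S_3,S_4>0$. Such points are dense in the region.

Choose $\theta_a$ with
\begin{equation}
0<\theta_a<\frac{6S_a}{\pi N_a},\qquad N_3\theta_3+N_4\theta_4=N_1T, \label{choice}
\end{equation}
and put $\nu_a=2\pi J_a/N_a$, so that $N_3\nu_3+N_4\nu_4=N_1\mu$. We build an apparatus of period $\Lambda$ in four steps.

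(a) Permute the lines cyclically, $N$ times per period. Each line now carries Hawking radiation for a fraction $N_1/N$ of the period, and vacuum otherwise.

(b) Reparametrise each line with a piecewise constant slope and $F(s+\Lambda)=F(s)+\Lambda$. By (\ref{law}) this multiplies the local temperature by $F'$ and preserves its integral over a period. Squeeze the vacuum into a small fraction $\eta$ of the period. Spread the radiation so that its temperature is $\theta_a/(1-\eta)$ for a fraction $(1-\eta)N_a/N$, for $a=3,4$. The equality in (\ref{choice}) makes this possible. Stagger the lines so that $N_3$ of them are in the $\theta_3$ phase, except during a fraction $O(\eta)$ of the time.

(c) Permute again, sending those lines to infinity and the others to the horizon.

(d) Apply phases $e^{i\chi_i(s)}$ to the lines, with $\sum_i\chi_i$ periodic. These shift the local chemical potentials freely, subject only to conservation of the total charge per period. Set them to $\nu_3$ and $\nu_4$, plus oscillations $\delta\nu_a(s)$ of zero mean.

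The permutations are carried out by smooth $SU(N)$ rotations, and the corners of $F$ and $\chi_i$ are smoothed, all over times independent of $\Lambda$. Near such a joint the fermion two point function differs from that of the vacuum by a smooth kernel with bounds independent of $\Lambda$. At fixed $\eta$, each joint thus carries $O(1)$ energy and charge. The mean energy fluxes are
\begin{equation}
N_a\Big(\frac{\pi\theta_a^2}{12}+\frac{\nu_a^2+\overline{\delta\nu_a^2}}{4\pi}\Big)+O(\eta)+O(1/\Lambda).
\end{equation}

By (\ref{choice}), these are below the targets $E_a$ when $\delta\nu_a=0$, provided $\eta$ is small and then $\Lambda$ is large. We adjust $\nu_a$ to give exactly $J_a$, and the amplitudes of $\delta\nu_a$ to give exactly $E_a$. The mean power supplied is $E_3+E_4-\bar E_1=0$. The apparatus can be started and stopped at a cost independent of $L$, because $F-s$ and $\sum_i\chi_i$ are bounded and $SU(N)$ is connected. A fixed delay makes it causal.

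Hence for these sectors (\ref{main}) is exactly the closure of the set of possible fluxes. The bounds (\ref{Epm}) are then optimal, and so is the factor four in (\ref{four}), which is approached as $N_1=N_4\to\infty$.

The region is larger than greybody factors would suggest. For a static linear barrier, unitarity puts the total transmission between $N_1-N_4$ and $\min(N_1,N_3)$. For $\mu=0$ the same limits hold for $E$, in units of $\pi T^2/12$. In contrast, (\ref{Epm}) gives $E_+=16/9$ for $(N_1,N_2,N_3,N_4)=(2,1,1,2)$ and $E_-=2/9$ for $(2,1,2,1)$. The linear limit is $1$ in both cases.

A static interacting barrier already breaks the linear limits. Let lines $a,b$ be hot and line $d$ be in the vacuum, with $\mu=0$. First connect $b$ to $d$ through a resonant level at positive energy. It transmits more particles than holes, so $d$ acquires a mean current $J_d>0$.

Next use a density-density coupling that leaves $j_a+j_d$ alone and multiplies $j_a-j_d$, at frequency $q$, by the causal phase $(\lambda+iq)/(\lambda-iq)$. It conserves charge and energy, preserves Gibbs states, and acts as
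\begin{equation}
j_d\to\frac{\lambda j_d-iq\,j_a}{\lambda-iq}.
\end{equation}
As $\lambda\to0$, line $d$ keeps its mean current and inherits the thermal fluctuations of the independent line $a$. Since $h=\pi:\!j^2\!:$ for one fermion, its energy flux tends to $\pi T^2/12+\pi J_d^2$. Sending only $d$ to infinity exceeds the blackbody value. Sending only $d$ to the horizon leaves less than the anomaly value ${\cal A}$ at infinity.\\

{\it Discussions:-}\\
The anomalies and the covariant boundary condition of \cite{BK} fix what leaves the horizon. We have shown that, with passivity and causality, they also constrain what arrives at infinity. Equations (\ref{main}) and (\ref{general}) need no mode decomposition and no weak coupling. They are finite for any finite set of partial waves, and apply to channels such as the strings used to mine black holes \cite{FF,Brown}.

Equation (\ref{main}) has the form of the second law, with $S_a$ the largest entropy flux a sector can carry. For free particles this is Pendry's bound \cite{Pendry}, and a similar entropy balance limits the conversion of radiation into work \cite{Landsberg}. Here it is derived for interacting conformal sectors from (\ref{law}), without defining an entropy flux, and it has the finite time form (\ref{finite}). The exact value at $c_2=0$ is the black hole counterpart of quantised thermal Hall transport \cite{KF}. The use of relative entropy and causality in deriving (\ref{general}) is in the spirit of \cite{Wall,HA}.

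The results have definite limits. Assumption (iv) is standard thermodynamics, but we have not proved it for a general theory, and (\ref{general}), (\ref{error}) and (\ref{cap}) depend on it. Attainment is shown for free fermion sectors with a driven barrier. We do not claim it for every conformal theory, for static barriers, or for a massive far zone. The background is held fixed throughout. Finally, if infinitely many partial waves reach infinity, as in an asymptotically flat space with $d>2$, the bounds are finite only for a finite set of them that decouples from the rest.

\begin{thebibliography}{99}
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{CF} S. M. Christensen and S. A. Fulling, Phys. Rev. D {\bf 15}, 2088 (1977).
\bibitem{RW} S. P. Robinson and F. Wilczek, Phys. Rev. Lett. {\bf 95}, 011303 (2005).
\bibitem{IUW} S. Iso, H. Umetsu and F. Wilczek, Phys. Rev. Lett. {\bf 96}, 151302 (2006).
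\bibitem{BK} R. Banerjee and S. Kulkarni, Phys. Rev. D {\bf 77}, 024018 (2008) [arXiv:0707.2449].
\bibitem{IMU} S. Iso, T. Morita and H. Umetsu, Phys. Rev. D {\bf 75}, 124004 (2007).
\bibitem{BC} L. Bonora and M. Cvitan, JHEP {\bf 0805}, 071 (2008).
\bibitem{SK} M. Stone and J. Kim, arXiv:1804.08668.
\bibitem{Frolov} V. P. Frolov, A. Koek, J. Pinedo Soto and A. Zelnikov, arXiv:2212.11320.
\bibitem{MPR} M. Meineri, J. Penedones and A. Rousset, arXiv:1904.10974.
\bibitem{FKOT} Y. Furuta, Y. Kusuki, T. Onagi and Y. Tang, arXiv:2611.27002.
\bibitem{Pendry} J. B. Pendry, J. Phys. A {\bf 16}, 2161 (1983).
\bibitem{Whitney} R. S. Whitney, arXiv:1306.0826.
\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. {\bf 58}, 273 (1978).
\bibitem{GLM} K. Gaw\c{e}dzki, E. Langmann and P. Moosavi, J. Stat. Phys. {\bf 172}, 353 (2018).
\bibitem{Flanagan} \'E. \'E. Flanagan, Phys. Rev. D {\bf 56}, 4922 (1997).
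\bibitem{FH} C. J. Fewster and S. Hollands, Rev. Math. Phys. {\bf 17}, 577 (2005).
\bibitem{JLY} K. Jensen, R. Loganayagam and A. Yarom, JHEP {\bf 1302}, 088 (2013).
\bibitem{FF} V. Frolov and D. Fursaev, hep-th/0012260.
\bibitem{Brown} A. R. Brown, arXiv:1207.3342.
\bibitem{Landsberg} P. T. Landsberg and G. Tonge, J. Appl. Phys. {\bf 51}, R1 (1980).
\bibitem{KF} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 55}, 15832 (1997).
\bibitem{Wall} A. C. Wall, Phys. Rev. D {\bf 85}, 104049 (2012).
\bibitem{HA} T. Hartman and N. Afkhami-Jeddi, arXiv:1512.02695.
\end{thebibliography}
\end{document}
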